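\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nb}{Note}
\newtheorem*{keywords}{Key Words}
\newtheorem*{subjclass}{2010 AMS Classification}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\nxt}{\mathsf{next}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmax}{argmax}

\title{\bfseries The computational complexity of\\ threshold dynamics on unweighted graphs}
\author{Claude}
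\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Merriman--Bence--Osher (MBO) scheme on a graph, with or without mass conservation, is a standard tool for clustering and classification. It is known to terminate, and in practice it does so after few steps. We show that it is intractable in the worst case, already for two classes on unweighted regular graphs, and for every time step $\tau\ge1$.

There are graphs with $N$ vertices on which both versions of the scheme need $\exp(N^c)$ steps from all but a vanishing fraction of the initial bisections. There are graphs of polylogarithmic degree on which they need superpolynomially many steps. Predicting whether two vertices end in the same class is PSPACE-hard. For the mass-conserving scheme of Budd and Van Gennip (2020), finding any steady bisection, by any method, is PLS-hard, and the version with a prescribed tolerance is PLS-complete. These results rest on a realisation theorem: the scheme on an unweighted graph can reproduce any threshold network with a positive definite weight matrix, step for step and without spurious steady states.
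\end{abstract}

\begin{keywords}\emph{Threshold dynamics, graph dynamics, mass constrained motion, iteration complexity, local search.}\end{keywords}
\begin{subjclass}\emph{68Q17, 68Q25, 05C50, 05C85, 62H30.}\end{subjclass}

\section{Introduction}

In this paper we study the worst-case cost of the Merriman--Bence--Osher (MBO) scheme on a graph. In the mass-conserving form analysed by Budd and Van Gennip \cite{BvG}, one step diffuses the indicator function of a vertex set $S$ for a time $\tau$, and replaces $S$ by the $|S|$ vertices that carry the largest values. A Lyapunov functional forces this iteration to stop, and the scheme owes much of its popularity to the observation that it stops very soon.

We show that this observation cannot be made into a general theorem. We also show that, unless standard complexity classes collapse, no other algorithm can quickly produce the output of the scheme, or even one of its steady bisections.

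\subsection{Contributions of this work}

The graphs that we construct are unweighted, connected and regular. Below, $N$ is the number of vertices, and $\tau\ge1$ and $\epsilon>0$ are arbitrary. We have:
\begin{itemize}
\item Realised every positive definite threshold network as the MBO scheme on such a graph, with control of both trajectories and steady states (Theorem \ref{realise}).
\item Constructed graphs of degree at most $N^\epsilon$ on which the ordinary and mass-conserving schemes both need $\exp(N^c)$ steps, with probability $1-O(N^{-1/5})$ over a uniformly random initial bisection. Polylogarithmic degree suffices for a superpolynomial bound (Theorem \ref{run} and Corollary \ref{long}).
\item Proved that it is PSPACE-hard to decide whether two given vertices end in the same class, even when almost all initial bisections give the same answer (Corollary \ref{pspace}).
\item Proved that finding a steady bisection of the mass-conserving scheme, to a given tolerance, is PLS-complete (Theorem \ref{pls}).
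\end{itemize}
In the other direction, the mass-conserving scheme takes polynomially many steps when $\tau$ times the maximum degree is $O(\log N)$ (Proposition \ref{upper}). So the degree in our superpolynomial examples is optimal up to the power of the logarithm.

There are two obstacles. First, $e^{-\tau\Delta}$ is positive definite. Each vertex therefore resists changing its label, and the usual gadgets, in which a node responds to an arbitrarily small imbalance among its neighbours, cannot be used directly. Second, an unweighted graph contains no large numbers. A bisection whose cut cannot be improved by a swap, for example, is found after at most $|E|$ swaps. The exponentially separated scales needed for hardness must be generated by the graph itself. We obtain them from a Laplacian eigenspace of high multiplicity.

\subsection{Background}

The MBO scheme \cite{MBO} was brought to graphs by Merkurjev, Kosti\'c and Bertozzi \cite{MKB}. Its Lyapunov functional goes back to Esedo\=glu and Otto \cite{EO}. Finite termination on graphs was proved in \cite{vGGOB}, and in the mass-conserving case in \cite{OK,BvG}. Those proofs use only that there are finitely many states. Jacobs, Merkurjev and Esedo\=glu \cite{JME} and Kr\"amer and Laux \cite{KL} give fast algorithms for a \emph{single} mass-constrained step, and \cite{LL,Kr} study continuum limits. To our knowledge, no superpolynomial lower bound on the number of steps, and no hardness result, was previously available for either scheme.

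The closest earlier results concern other dynamics. Goles and Mart\'inez \cite{GM} found exponential transients in symmetric threshold networks, and Orponen \cite{Or} used a clock to make such networks simulate polynomial-space computation. These networks have exponentially large weights and are not required to be positive definite. For Lloyd's $k$-means method, Vattani \cite{Va} proved an exponential lower bound, and Roughgarden and Wang \cite{RW} proved PSPACE-hardness. The class PLS was introduced in \cite{JPY}. Completeness for weighted cut problems is due to Sch\"affer and Yannakakis \cite{SY}, and for the Hartigan--Wong method to Manthey et al.\ \cite{MMRS}.

We borrow several ideas. Simulating a circuit with geometrically decreasing weights is standard \cite{SY,Or}. A clock in which each level restarts the next one twice appears in \cite{Va}. In section \ref{steady}, storing a certificate for each binary digit of the objective follows the view of PLS in \cite{BK}, and is related to the locking construction of \cite{SV}. Using one node for each satisfying assignment of a constraint is the device of \cite{FGLSS}.

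\subsection{Paper outline}

Section \ref{ground} fixes notation and gives the elementary upper bounds. Section \ref{real} proves the realisation theorem. In section \ref{clock} we build a network that runs for exponentially long while iterating a given circuit. In section \ref{steady} we build a network all of whose rest points solve a given local search problem.

\section{Groundwork}\label{ground}

Graphs $G=(V,E)$ are finite, simple and unweighted, and $N:=|V|$ is even. We write $\omega$ for the adjacency matrix and $\Delta:=\operatorname{diag}(d_i)-\omega$ for the Laplacian. Inner products and the norms $|\cdot|$, $\|\cdot\|$ of vectors are Euclidean. This is the setting of \cite{BvG} with $r=0$. On a $d$-regular graph, another value of $r$ only multiplies the time step by $d^{-r}$. We write $[\,\cdot\,]$ for the truth value of a statement, in $\{0,1\}$.

A \emph{bisection} is a set $S\subseteq V$ with $|S|=N/2$. The \emph{mass-conserving MBO scheme} \cite{BvG} is
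\[
u_{t+1}\in\argmax\big\{\ip{u,e^{-\tau\Delta}u_t}\ \big|\ u\in[0,1]^V,\ \ip{u,\one}=\ip{u_t,\one}\big\}.
\]
The \emph{ordinary MBO scheme} thresholds $e^{-\tau\Delta}u_t$ at $1/2$. For bisections $S,S'$ put
\[
\gap(S,S'):=\min_{i\in S'}(e^{-\tau\Delta}\chi_S)_i-\max_{i\notin S'}(e^{-\tau\Delta}\chi_S)_i .
\]
Then $\chi_{S'}$ is a mass-conserving update of $\chi_S$ if and only if $\gap(S,S')\ge0$. It is the only update if the gap is positive, and in that case we write $S\to S'$. The gap is unchanged if both sets are replaced by their complements.

\begin{mydef}
A bisection $S$ is \emph{steady} if $\gap(S,S)\ge0$, and \emph{$\delta$-steady} if $\gap(S,S)\ge-\delta$.
\end{mydef}

The Lyapunov argument of \cite{EO,BvG} has the following quantitative form.

\begin{prop}\label{upper}
Let $S_0,S_1,\dots$ be bisections with $\gap(S_t,S_{t+1})\ge0$. Then $S_{t+1}\ne S_t$ for at most $\frac18Ne^{\tau\|\Delta\|}$ values of $t$, and $S_t$ fails to be $\delta$-steady for at most $N/(8\delta)$ values of $t$.
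\end{prop}
\begin{proof}
On bisections, $J(S):=\ip{\chi_S,e^{-\tau\Delta}\chi_S}$ takes values in $[N/4,N/2]$. With $v:=\chi_{S'}-\chi_S$ we have
\begin{equation}\label{lyap}
J(S')-J(S)=2\ip{v,e^{-\tau\Delta}\chi_S}+\ip{v,e^{-\tau\Delta}v}.
\end{equation}
Take $S=S_t$ and $S'=S_{t+1}$. The first term is non-negative, and exceeds $2\delta$ if $S$ is not $\delta$-steady. The second is at least $2e^{-\tau\|\Delta\|}$ if $S'\ne S$.
\end{proof}

\begin{mydef}
A \emph{network} with $n$ nodes is a pair $(A,b)$, where $A\in\mathbb Z^{n\times n}$ is symmetric and positive definite and $b\in\mathbb Z^n$. The \emph{field} at node $i$ in the state $x\in\{0,1\}^n$ is $(Ax+b)_i$. The \emph{update} of $x$ has entries $[(Ax+b)_i>0]$. The state $x$ is a \emph{rest point} if $(2x_i-1)(Ax+b)_i\ge0$ for all $i$.
\end{mydef}

We use two standard complete problems. Given a Boolean circuit $\Phi:\{0,1\}^p\to\{0,1\}^p$ and $k$ in unary, computing the first bit of the iterate $\Phi^{2^k}(0)$ is PSPACE-hard, since $\Phi$ can be the step map of a space-bounded Turing machine. The class PLS \cite{JPY} consists of the search problems that reduce in polynomial time to \textsc{LocalOpt}: given circuits $\val:\{0,1\}^p\to\{0,\dots,2^n-1\}$ and $\nxt:\{0,1\}^p\to\{0,1\}^p$, find $c$ with $\val(\nxt(c))\le\val(c)$.

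Finally, we use Weil's bound \cite{We}. If $q$ is prime and $P\in\mathbb F_q[t]$ has $1\le\deg P<q$, then
\begin{equation}\label{weil}
\Big|\sum_{t\in\mathbb F_q}e^{2\pi \mathrm{i}P(t)/q}\Big|\le(\deg P-1)\sqrt q .
\end{equation}

\section{Realising a network on an unweighted graph}\label{real}

\begin{thm}\label{realise}
There is an absolute constant $C$ with the following property. Let $(A,b)$ be a network with $n$ nodes and bit size $\sigma$. Let $\ell\ge2$ be an integer and let $\alpha\in\{1,2\}$. Then there are a connected $d$-regular graph with
\[
n\le d\le(\sigma+\ell)^C,\qquad d^{\ell/2}\le N\le d^{\ell+1},
\]
vertices $v_0,\dots,v_n$, and a family of bisections, called \emph{codes}, as follows. Say that a code \emph{encodes} the state $x$ with $x_i=[v_i\text{ and }v_0\text{ are in the same class}]$. For every $\tau\ge1$, with $\delta:=e^{-2\tau N}$:
\begin{enumerate}
\item[(i)] If a code $S$ encodes $x$ and no field vanishes at $x$, then $S\to S'$ for a code $S'$ that encodes the update of $x$. If that update is $x$, then $S'=S$.
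\item[(ii)] For all but a fraction $CN^{-1/5}$ of all bisections $S$, we have $S\to S'$ for a code $S'$. The state that it encodes has $x_i\ne x_j$ whenever
\begin{equation}\label{antipodal}
A_{ii}+2A_{ij}+A_{jj}\le N^{-2}A_{ii}.
\end{equation}
\item[(iii)] If $\alpha=1$, the updates in (i) and (ii) are also those of the ordinary scheme, and no diffused value equals $1/2$.
\item[(iv)] If $\alpha=2$, every $\delta$-steady bisection is a code and encodes a rest point.
\end{enumerate}
The gaps in (i) and (ii) exceed $\delta$. The graph and the vertices $v_i$ can be computed in time polynomial in $N+\sigma$.
\end{thm}

The graph will have three relevant eigenspaces: the constants, then a single vector $\phi$, then a space $Z$ of high dimension. The vector $\phi$ pins the labels of all auxiliary vertices. On the remaining vertices, the projection onto $Z$ acts like the matrix of the network. The space $Z$ is cut out by linear equations with small coefficients, which spell out the entries of a factor of that matrix in binary.

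\subsection{Preparing the matrix}

Put $c:=A\one+2b$, let $R$ be the least integer greater than $c^TA^{-1}c+\|c\|_1$, and set
\[
\hat A:=\begin{pmatrix}R&c^T\\ c&A\end{pmatrix}.
\]
This matrix is positive definite, and we give its first row the index $0$. If necessary, append a diagonal block $(1)$ so that its order $\nu$ is odd. Let $\xi\in\{\pm1\}^\nu$ and $x_i:=[\xi_i=\xi_0]$. Then
\begin{equation}\label{homog}
(\hat A\xi)_i=2\xi_0(Ax+b)_i\quad(1\le i\le n),\qquad \xi_i(\hat A\xi)_i>0\quad\text{for the other }i.
\end{equation}

Some positive integer multiple of $\hat A$ equals $F_0F_0^T$ for an integer matrix $F_0$ computable in polynomial time. To see this, take the rational $LDL^T$ factorisation, clear denominators, and write each diagonal entry as a sum of squares using its binary expansion. Only signs and ratios will matter, so we assume that $\hat A=F_0F_0^T$.

Let $q$ be an odd prime, to be fixed below, and put $m:=q^\ell$ and $\beta:=m+1$. Define
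\[
w:=(\beta,\beta^2,\dots,\beta^\nu)^T,\qquad F:=(\beta^{\nu+1}F_0\,|\,w),\qquad A':=FF^T=\beta^{2\nu+2}\hat A+ww^T .
\]
Let $D$ be the number of columns of $F$, and let $f_i$ be its rows. The extra column removes all ties.

\begin{lem}\label{noties}
Let $\zeta\in\mathbb Z^\nu\setminus\{0\}$ with $\|\zeta\|_\infty\le m$. Then each $(A'\zeta)_i$ is a non-zero integer. It has the sign of $(\hat A\zeta)_i$ whenever the latter is non-zero.
\end{lem}
\begin{proof}
The first non-zero entry of $\zeta$ is not divisible by $\beta$, so $\ip{w,\zeta}\ne0$. Hence $0<|w_i\ip{w,\zeta}|<\beta^{2\nu+1}$.
\end{proof}

\subsection{A small integer matrix with a prescribed eigenspace}

Let $K$ be the least integer with $2^K\ge64\,m\nu D\tr A'$, and put $U:=2^{-K}F$. Then
\begin{equation}\label{Usmall}
\|U\|\le\frac1{64\,m\nu D},\qquad 4^K\|U\|^4\,m\sqrt\nu\le\frac14 .
\end{equation}
Write $U_{i\mu}=\sum_{k=1}^Kc_{i\mu k}2^{-k}$ with $c_{i\mu k}\in\{0,\pm1\}$. Let $\J$ consist of the $\nu$ indices $i$ and the pairs $(\mu,k)$ with $1\le\mu\le D$ and $0\le k\le K$. Let $B$ be the integer matrix that sends $z\in\mathbb R^\J$ to the list of numbers
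\[
2z_{\mu,k+1}-z_{\mu,k}\quad(k<K),\qquad z_i-\sum_{\mu,k}c_{i\mu k}z_{\mu,k}.
\]
Then $\ker B=\{Py\mid y\in\mathbb R^D\}$, where $(Py)_{\mu,k}:=2^{-k}y_\mu$ and $(Py)_i:=(Uy)_i$. Moreover
\[
P^TP=\kappa I+U^TU,\qquad\kappa:=\sum_{k=0}^K4^{-k}\in[1,\tfrac43].
\]

\begin{lem}\label{Bgap}
The non-zero eigenvalues of $B^TB$ are at least $\gamma:=|\J|^{-3}$.
\end{lem}
\begin{proof}
Solve $Bz=\varrho$ by setting $z_{\mu,0}=0$ and using the equations in order. This gives $|z_{\mu,k}|\le\|\varrho\|_\infty$ and $|z_i|\le|\J|\,\|\varrho\|_\infty$. So $B$ has a right inverse of norm at most $|\J|^{3/2}$.
\end{proof}

We now define the index set $\I:=\mathcal T\cup\cP\cup\cQ$. The set $\mathcal T$ consists of the symbols $(i,\pm)$. The set $\cP$ consists of the symbols $((\mu,k),\pm)$ and one further element. The set $\cQ$ is a new set with $|\cQ|=|\cP|$. Note that $|\cP|$ is odd and that $|\I|\ge4D(K+1)$.

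Define $\mathsf E:\mathbb R^\J\to\mathbb R^\I$ by $(\mathsf Ez)_{(p,\pm)}:=\pm z_p$ for $p\in\J$, with all other entries zero. Thus $\mathsf E^T\mathsf E=2I$. Let $\psi\in\mathbb R^\I$ equal $\alpha$ on $\cP$, $0$ on $\mathcal T$ and $-1$ on $\cQ$. Let $\bar\psi$ be its mean, and put $\phi:=\psi-\bar\psi\one$. Both $\one$ and $\phi$ are orthogonal to the range of $\mathsf E$. Set
\[
\Gamma:=|\I|^2\phi\phi^T+\mathsf E(I-B^TB)\mathsf E^T,\qquad g:=1+\max|\Gamma_{\iota\iota'}| .
\]
This is a symmetric integer matrix with $\Gamma\one=0$. It has the eigenvalue $\Lambda:=|\I|^2|\phi|^2\ge3$ on $\phi$, and the eigenvalue $2$ on $Z:=\mathsf E(\ker B)$. By Lemma \ref{Bgap}, its other eigenvalues are at most $2-\gamma$.

\subsection{The graph}

Put $N:=m|\I|$. The numbers $D,K,|\I|,g$ and $1/\gamma$ are bounded by a polynomial in $\sigma+\ell\log q$. We can therefore find, by trial, an odd prime $q$ of size polynomial in $\sigma+\ell$ with
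\begin{equation}\label{qchoice}
q\ge(8\ell g|\I|)^2,\qquad e^{\gamma(q-1)}\ge12\cdot4^KN^2 .
\end{equation}

For $1\le j<2g$ define
\[
T_j:=\{\,j\,(t,t^3,\dots,t^{2\ell-1})\mid t\in\mathbb F_q\setminus\{0\}\}\subseteq\mathbb F_q^\ell .
\]
Each $T_j$ has $q-1$ elements, is symmetric under negation, and omits $0$. These sets are disjoint, because $jt=j't'$ and $jt^3=j't'^3$ force $j=\pm j'$, and $2g<q/2$. Let $V:=\I\times\mathbb F_q^\ell$, and join $(\iota,v)$ to $(\iota',v')$ when
\[
v-v'\in T_1\cup\dots\cup T_{g+\Gamma_{\iota\iota'}} .
\]
We call $V_\iota:=\{\iota\}\times\mathbb F_q^\ell$ a \emph{block}, and regard vectors in $\mathbb R^\I$ as functions that are constant on blocks.

\begin{lem}\label{spectrum}
The graph is connected and regular of degree $d=(q-1)g|\I|$. On $\one^\perp$, the matrix $\omega/(q-1)$ has the eigenvalue $\Lambda$ on $\phi$ and the eigenvalue $2$ on $Z$. Its other eigenvalues there are at most $2-\gamma$.
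\end{lem}
\begin{proof}
For each character $\chi$ of $\mathbb F_q^\ell$, the functions $(\iota,v)\mapsto z_\iota\chi(v)$ form an invariant subspace of $\omega$. On it, $\omega$ acts by the matrix with entries $\sum_{j\le g+\Gamma_{\iota\iota'}}\sum_{v\in T_j}\chi(v)$.

For trivial $\chi$ this matrix is $(q-1)(\Gamma+g\one\one^T)$. For any other $\chi$, each inner sum has modulus at most $2\ell\sqrt q$ by \eqref{weil}. The matrix then has norm at most $4\ell g|\I|\sqrt q\le q-1$. Finally $\Lambda\le\|\Gamma\|<g|\I|$, so the eigenvalue $d$ is simple and the graph is connected.
\end{proof}

Since $q\le d\le q^2$ and $q^\ell\le N\le q^{\ell+1/2}$, the size bounds in Theorem \ref{realise} hold. Write $V_\cP$ and $V_\cQ$ for the unions of the blocks in $\cP$ and in $\cQ$. The codes are the bisections
\[
S(\xi):=V_\cP\cup\bigcup_iV_{(i,\xi_i)},\qquad\xi\in\{\pm1\}^\nu,
\]
and their complements. Choose any $v_i\in V_{(i,+)}$. Then $S(\xi)$ and its complement both encode the state $x_i=[\xi_i=\xi_0]$.

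\subsection{One step of the scheme}

Given a bisection $S$, put $u:=2\chi_S-\one$ and
\[
\zeta_p:=|S\cap V_{(p,+)}|-|S\cap V_{(p,-)}|\quad(p\in\J),\qquad\eta_\mu:=\sum_k2^{-k}\zeta_{(\mu,k)} .
\]
Let $\zeta'\in\mathbb Z^\nu$ be the vector with entries $\zeta_i$, and define $y\in\mathbb R^D$ by
\begin{equation}\label{ydef}
(\kappa I+U^TU)y=\eta+U^T\zeta' .
\end{equation}
The right-hand side is $P^T\zeta$, so $Py$ is the projection of $\zeta$ onto $\ker B$. The vector of block averages of $u$ is sent by $\mathsf E^T$ to $2\zeta/m$. Hence the projection of $u$ onto $Z$ is $\Pi_Zu=\mathsf EPy/m$. On $V_{(i,\pm)}$ it equals $\pm(Uy)_i/m$.

\begin{lem}\label{step}
Suppose that $\ip{u,\psi}>0$.
\begin{enumerate}
\item[(a)] The values of $e^{-\tau\Delta}\chi_S$ on $V_\cP$ exceed all its other values by more than $\delta$. Its values on $V_\cQ$ are below all the others by more than $\delta$.
\item[(b)] Suppose that $\xi\in\{\pm1\}^\nu$ satisfies $\xi_i\,\kappa4^K(Uy)_i\ge3/4$ for all $i$. Then $\gap(S,S(\xi))>\delta$. If $\alpha=1$, then $e^{-\tau\Delta}\chi_S$ is greater than $1/2$ on $S(\xi)$ and less than $1/2$ elsewhere.
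\end{enumerate}
\end{lem}
\begin{proof}
Put $s:=(q-1)\tau$ and $\theta:=e^{2s-\tau d}\ge e^{-\tau N}$. By Lemma \ref{spectrum},
\[
e^{-\tau\Delta}\chi_S=\tfrac12(\one+\theta h),\qquad h=\Theta\phi+\Pi_Zu+\rho,
\]
where $\rho$ is the contribution of the remaining eigenvectors. Thus $\|\rho\|\le e^{-\gamma s}\sqrt N$ and $\|\Pi_Zu+\rho\|\le\|u\|=\sqrt N$.

Put $\epsilon_0:=4^{-K}/(m\kappa)$. The number $\ip{u,\phi}=\ip{u,\psi}$ is a positive integer, and $\phi$ has squared norm at most $4N$ as a function on $V$. So \eqref{qchoice} gives
\[
\Theta\ge\frac{e^{s(\Lambda-2)}}{4N}\ge3\sqrt N,\qquad\|\rho\|_\infty\le\frac{\epsilon_0}4 .
\]
Since $N\ge4m(K+1)$, we have $\epsilon_0/2>e^{-N}$, and hence $\theta\epsilon_0/2>\delta$.

The function $h':=h+\Theta\bar\psi\one=\Theta\psi+\Pi_Zu+\rho$ is at least $2\sqrt N$ on $V_\cP$, at most $-2\sqrt N$ on $V_\cQ$, and of modulus at most $\sqrt N$ elsewhere. This proves (a).

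On $V_{(i,\pm)}$ we have $h'=\pm\epsilon_0\,\kappa4^K(Uy)_i+\rho$. Under the hypothesis of (b), it follows that $h'\ge\epsilon_0/2$ on $S(\xi)$ and $h'\le-\epsilon_0/2$ elsewhere. If $\alpha=1$ then $\bar\psi=0$ and $h'=h$.
\end{proof}

\begin{lem}\label{pinned}
If $V_\cP\subseteq S\subseteq V\setminus V_\cQ$, then $\zeta'\ne0$ and Lemma \ref{step}(b) applies with $\xi=\sgn(A'\zeta')$.
\end{lem}
\begin{proof}
Here $\ip{u,\psi}>0$ and $\eta=0$. The set $S$ contains exactly $\nu m$ vertices from the blocks in $\mathcal T$. This number is odd, so $\sum_i\zeta_i$ is odd and $\zeta'\neq0$.

By \eqref{ydef}, $|y|\le\|U\|\,m\sqrt\nu$ and
\[
\kappa4^KUy=A'\zeta'-4^KUU^TUy .
\]
The last term has norm at most $1/4$ by \eqref{Usmall}. Now apply Lemma \ref{noties}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realise}]
(i) By passing to complements we may take $S=S(\xi)$. Then $\zeta'=m\xi$. Lemmas \ref{pinned} and \ref{noties} give $S\to S(\sgn\hat A\xi)$, and \eqref{homog} gives the claim.

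(ii) Let $S$ be uniformly random, fix two blocks $V_\iota,V_{\iota'}$, and condition on the part of $S$ outside them. This determines $k:=|S\cap(V_\iota\cup V_{\iota'})|$, and $|S\cap V_\iota|$ is then hypergeometric. By Chebyshev's inequality, $k\in[m/2,3m/2]$ with probability at least $1-2/m$. For such $k$, Stirling's formula bounds every hypergeometric atom by $O(m^{-1/2})$. So an event that, after conditioning, allows at most one value of $|S\cap V_\iota|$ has probability $O(m^{-1/2})$.

The event $\ip{u,\psi}=0$ is of this kind, with $\iota\in\cP$ and $\iota'\in\cQ$. So is the event $|\ip{f_i,\eta}|<|f_i|/\sqrt D$. Indeed, choose $\mu$ with $|F_{i\mu}|\ge|f_i|/\sqrt D$ and use the blocks $((\mu,0),\pm)$. The possible values of $\ip{f_i,\eta}$ are then $2|F_{i\mu}|$ apart. Thus, outside an event of probability $O(\nu m^{-1/2})=O(q^{(1-\ell)/2})=O(N^{-1/5})$, we have
\[
\ip{u,\psi}\ne0,\qquad|\ip{f_i,\eta}|\ge|f_i|/\sqrt D\quad\text{for all }i .
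\]
Passing to the complement if necessary, assume that $\ip{u,\psi}>0$.

We have $|\eta|\le2m\sqrt D$ and $|\zeta'|\le m\sqrt\nu$. By \eqref{ydef} and \eqref{Usmall}, this gives $|y|\le3m\sqrt D$ and then $|\kappa y-\eta|\le1/(2\sqrt D)$. With $\xi_i:=\sgn\ip{f_i,\eta}$ we obtain
\[
\xi_i\,\kappa4^K(Uy)_i=2^K\xi_i\ip{f_i,\kappa y}\ge\frac{2^K|f_i|}{2\sqrt D}\ge1 .
\]
So $S\to S(\xi)$ by Lemma \ref{step}(b).

Now suppose that \eqref{antipodal} holds, so that $i\ne j$. Since $(w_i+w_j)^2\le\beta^{2\nu+2}$,
\[
|f_i+f_j|^2\le2\beta^{2\nu+2}(\hat A_{ii}+2\hat A_{ij}+\hat A_{jj})\le2N^{-2}|f_i|^2 .
\]
As $N\ge8mD$, it follows that $|\ip{f_i+f_j,\eta}|<|f_i|/\sqrt D$. Hence $\xi_j=-\xi_i$.

(iii) This is part of Lemma \ref{step}(b).

(iv) If $\alpha=2$, then $\sum_V\psi=m|\cP|$ is odd. So $\ip{u,\psi}=2\sum_S\psi-\sum_V\psi$ is non-zero for \emph{every} bisection. Let $S$ be $\delta$-steady, and assume as before that $\ip{u,\psi}>0$. Since $|V_\cP|=|V_\cQ|<N/2$, Lemma \ref{step}(a) forces $V_\cP\subseteq S\subseteq V\setminus V_\cQ$.

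By Lemma \ref{pinned}, $\gap(S,S(\xi))>\delta$ for $\xi=\sgn(A'\zeta')$. As $S$ is $\delta$-steady, $S=S(\xi)$. Therefore $\zeta'=m\xi$ and $\xi=\sgn(A'\xi)$. Lemma \ref{noties} now gives $\xi_i(\hat A\xi)_i\ge0$ for all $i$. By \eqref{homog}, $S$ encodes a rest point.
\end{proof}

\begin{nb}
The theorem also covers two common variants. Truncating $e^{-\tau\Delta}$ to its first $D+2$ or more eigenvectors only changes $\rho$, and preserves the bounds on it. For $\lambda<1$, the semi-discrete scheme of \cite{BvG} subtracts a constant from $e^{-\tau\Delta}u_t$, divides by $1-\lambda$ and clips to $[0,1]$, with the constant determined by the mass. It therefore makes the same updates as in (i) and (ii) when $1-\lambda\le\delta$.
\end{nb}

\section{Running time and output of the scheme}\label{clock}

\begin{thm}\label{run}
There is an absolute constant $C$ with the following property. Let $\Phi:\{0,1\}^p\to\{0,1\}^p$ be a circuit of size $|\Phi|$, and let $k\ge1$ and $\ell\ge2$. There is a connected $d$-regular graph with
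\[
k\le d\le(k+\ell+|\Phi|)^C,\qquad d^{\ell/2}\le N\le d^{\ell+1},
\]
and with marked vertices $v_0,\dots,v_p$, such that the following holds for every $\tau\ge1$ and all but a fraction $CN^{-1/5}$ of the initial bisections $S_0$.

The ordinary and mass-conserving MBO schemes meet no ties and produce the same sequence $(S_t)$. This sequence has $S_{t+1}\ne S_t$ for all $t<2^k$. It is eventually constant, and in its final state $v_i$ and $v_0$ are in the same class if and only if the $i$-th bit of $\Phi^{2^k}(0)$ is $1$.

For fixed $\ell$, the graph and the marked vertices can be computed in time polynomial in $k+|\Phi|$.
\end{thm}

\subsection{Programs}

With rapidly decreasing weights, a node of a network can read any earlier node. Positive definiteness restricts information flow in the other direction, but it allows an exactly balanced node to be set off by a later one.

\begin{mydef}
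A \emph{program} is an ordered list of Boolean nodes $x_1,\dots,x_n$, updated simultaneously. Each node is of one of two kinds.
\begin{itemize}
\item A \emph{gate} has the rule $x_i\leftarrow[\theta_i(x)>0]$. Here $\theta_i$ is an affine function of $x_1,\dots,x_i$ with integer coefficients, and the coefficient of $x_i$ is non-negative.
\item A \emph{latch} $z$ has the rule $z\leftarrow e\wedge(z\vee\bar z\vee s)$. Its \emph{enabler} $e$ is an earlier gate. Its \emph{buffer} $\bar z$ is the next node in the list, a gate with the rule $\bar z\leftarrow z$. Its \emph{trigger} $s$ is a gate later than $\bar z$, or the negation of one. No node other than $\bar z$ reads $z$.
\end{itemize}
\end{mydef}

\begin{lem}\label{compile}
From a program one can compute in polynomial time a network with the same update map, in which no field ever vanishes.
\end{lem}
\begin{proof}
For each gate, replace $\theta_i$ by $4\theta_i+x_i-2$. This preserves the rule and never vanishes. For each latch put $\theta_z:=z+2e-2$. Write $\theta_i=c_{i0}+\sum_{j\le i}c_{ij}x_j$, so that $c_{ii}\ge1$, and let $C_0:=\max|c_{ij}|$. With $R:=(10nC_0)^2$ and $w_i:=R^{n+1-i}$, set
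\[
A_{ij}=A_{ji}:=w_ic_{ij}\quad(j\le i),\qquad b_i:=w_ic_{i0}.
\]
For a latch $z$ with trigger $x_j$, add $2$ to $A_{zj}$ and $A_{jz}$, and add $-1$ to $b_z$. For the trigger $\neg x_j$, add the negatives of these numbers.

The matrix $(A_{ij}/\sqrt{w_iw_j})$ has diagonal entries at least $1$, and off-diagonal entries of modulus at most $3C_0/\sqrt R<1/n$. So $A$ is positive definite.

The field at $i$ differs from $w_i\theta_i(x)$ by at most $nC_0w_i/R+2n+1\le w_i/2$. It therefore has the sign of $\theta_i(x)$ unless $\theta_i(x)=0$. That happens only at a latch with $z=0$ and $e=1$. The field is then $4w_{\bar z}\bar z+2s-1$, which is non-zero, and positive exactly when $\bar z\vee s$ holds.
\end{proof}

\subsection{The clock}

Let $\Phi$ be built from AND, OR and NOT gates, and let $L$ be its depth plus $6$. Our program consists of the following four groups, in this order. Here $T$ is the total number of nodes in groups 2--4.
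\begin{enumerate}
\item \emph{Start-up.} The gates $o_1\leftarrow1$, $o_2\leftarrow1$, $g_1\leftarrow o_1\wedge o_2$, $g_i\leftarrow g_{i-1}$ for $2\le i\le T$, and $g\leftarrow g_1\wedge\dots\wedge g_T$.
\item \emph{Requests.} The gate $r_k\leftarrow g$. Then, for $j=k,\dots,1$:
\begin{itemize}
\item a latch $y_j$ with enabler $r_j$ and trigger $a_{j-1}$, and its buffer;
\item a latch $z_j$ with enabler $\bar y_j$ and trigger $\neg a_{j-1}$, and its buffer;
\item the gate $r_{j-1}\leftarrow r_j\wedge(\neg\bar y_j\vee\bar z_j)$.
\end{itemize}
\item \emph{Core.}
\begin{itemize}
\item Gates $c_1\leftarrow r_0$ and $c_i\leftarrow c_{i-1}$ for $2\le i\le L$. We write $a_0:=c_L$.
\item The gate $e\leftarrow g\wedge(\neg c_1\vee c_3)$.
\item Latches $X_1,\dots,X_p$ with enabler $e$ and triggers $s_1,\dots,s_p$, and their buffers.
\item The gates of $\Phi$, with inputs $\bar X_i$ and outputs $\Phi_i$.
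\item The gates $s_i\leftarrow c_3\wedge\neg c_4\wedge\Phi_i$.
\end{itemize}
\item \emph{Acknowledgements.} For $j=1,\dots,k$, the gate $a_j\leftarrow a_{j-1}\wedge(\bar z_j\vee a_j)$.
\end{enumerate}
These are gates in our sense, since $u\wedge(\neg v\vee w)=[2u-v+w>1]$ and $u\wedge(v\vee w)=[2u+v+w>2]$.

Let $\mathcal M_j$ consist of the core and the nodes $y_i,\bar y_i,z_i,\bar z_i,r_{i-1},a_i$ for $1\le i\le j$. While $g=1$, its only outside input is $r_j$. Its \emph{content} is the vector $X$. We call $\mathcal M_j$ \emph{idle} if $e=1$, $\bar X=X$, the gates of $\Phi$ hold their values for the input $X$, and all its other nodes are $0$. An idle module does not change while $r_j=0$.

\begin{lem}\label{handshake}
Suppose that $g=1$ throughout, and that $\mathcal M_j$ is idle with content $X^0$ at the time $t_0$ when $r_j$ rises to $1$.
\begin{enumerate}
\item[(a)] If $r_j$ stays at $1$, then $a_j$ first rises at a time $t_1\ge t_0+2^j$. From then on $\mathcal M_j$ does not change, and its content is $\Phi^{2^j}(X^0)$.
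\item[(b)] If $r_j$ then falls at a time $t_2\ge t_1$ and stays at $0$, then $a_j$ first falls at a time $t_3\ge t_2+4$. At that time $\mathcal M_j$ is idle, with the same content.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j=0$ and $t_0=0$. Then $c_i$ rises at time $i$, so $e=0$ exactly at times $2$ and $3$. Hence $X=0$ at times $3$ and $4$. The buffers hold $X^0$ up to time $3$ and are $0$ at time $4$. The triggers vanish except at time $4$, when they equal $\Phi(X^0)$.

So $X=\Phi(X^0)$ from time $5$ on, and $\bar X=\Phi(X^0)$ from time $6$ on. The circuit has settled by time $L$, which is when $a_0$ rises. When $r_0$ falls, the $c_i$ fall in order, and neither $c_1\wedge\neg c_3$ nor $c_3\wedge\neg c_4$ ever holds. Nothing else changes, which gives (b).

Now let $j\ge1$. By the rules and the induction hypothesis, the rise of $r_j$ causes the following changes, one after the other:
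\[
r_{j-1}\!\uparrow,\ a_{j-1}\!\uparrow,\ y_j\!\uparrow,\ \bar y_j\!\uparrow,\ r_{j-1}\!\downarrow,\ a_{j-1}\!\downarrow,\ z_j\!\uparrow,\ \bar z_j\!\uparrow,\ r_{j-1}\!\uparrow,\ a_{j-1}\!\uparrow,\ a_j\!\uparrow .
\]
The latch $z_j$ cannot fire early, because it is enabled only after $a_{j-1}$ has risen. The gate $a_j$ cannot rise early, because it needs $\bar z_j=1$. The module $\mathcal M_{j-1}$ has been run twice, and nothing changes after the last event. This gives (a).

If $r_j$ falls at $t_2$, then $r_{j-1}$ falls at $t_2+1$, and $y_j,\bar y_j,z_j,\bar z_j$ fall at the times $t_2+1,\dots,t_2+4$. By induction, $a_{j-1}$ falls no earlier than $t_2+5$, leaving $\mathcal M_{j-1}$ idle. One step later $a_j$ falls.
\end{proof}

\begin{lem}\label{startup}
From any state with $o_1\ne o_2$, the program becomes stationary, but not within $2^k$ steps. Its final content is $\Phi^{2^k}(0)$.
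\end{lem}
\begin{proof}
The gate $g_i$ is $0$ at time $i$ and is $1$ from time $i+1$ on. So $g=0$ at the times $2,\dots,T+1$, and $g=1$ afterwards.

Apart from the gates of $\Phi$, each node of groups 2--4 is forced to $0$ when $g$, or a particular earlier such node, is $0$. By induction, the $i$-th node of these groups has settled at all times from $i+2$ to $T+2$. So at time $T+2$ the gates of $\Phi$ hold their values for the input $0$, and the other nodes of these groups are $0$. At time $T+3$ the gates $e$ and $r_k$ rise, and $\mathcal M_k$ is idle with content $0$. Now apply Lemma \ref{handshake}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{run}]
Let $(A,b)$ be the network given by Lemma \ref{compile}. Its first two nodes are $o_1$ and $o_2$, and $A_{12}=0$. Put $\Omega:=2^h(A_{11}+A_{22})$ for an integer $h$. Add $\Omega$ to $A_{11},A_{22},b_1,b_2$, and subtract it from $A_{12}$ and $A_{21}$.

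The matrix stays positive definite. The fields at $o_1$ and $o_2$ were positive and do not decrease, so the dynamics is unchanged. Moreover, we now have $A_{11}+2A_{12}+A_{22}\le2^{-h}A_{11}$.

Apply Theorem \ref{realise} with $\alpha=1$. Then $\log N=O(\ell\log(k+\ell+|\Phi|+h))$. So $2^h\ge N^2$ for some $h$ polynomial in $k+\ell+|\Phi|$, and then \eqref{antipodal} holds for $o_1,o_2$. By (ii), for all but a fraction $CN^{-1/5}$ of the $S_0$, the set $S_1$ is a code for a state with $o_1\ne o_2$. By (i) and (iii), both schemes follow the program from then on. Lemma \ref{startup} completes the proof. The marked vertices are $v_0$ and those belonging to the nodes $X_i$.
\end{proof}

\subsection{Consequences of Theorem \ref{run}}

\begin{cor}\label{long}
For every $\epsilon>0$ and every integer $j\ge1$ there are constants $c,C'>0$, and arbitrarily large connected regular graphs of each of the following kinds.
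\begin{enumerate}
\item[(a)] The degree is at most $N^\epsilon$, and both schemes take at least $\exp(N^c)$ steps.
\item[(b)] The degree is at most $(\log N)^{C'}$, and both schemes take at least $\exp((\log N)^j)$ steps.
\end{enumerate}
These bounds hold for every $\tau\ge1$, with probability $1-O(N^{-1/5})$ over a uniformly random initial bisection.
\end{cor}
\begin{proof}
Take $\Phi$ to be a single NOT gate and let $k\to\infty$. For (a), fix $\ell\ge\max\{2,2/\epsilon\}$, so that $N$ is polynomial in $k$. For (b), take $\ell=\lceil k^{1/(j+1)}\rceil$. Then $\ell\le\log N=O(\ell\log k)$ for large $k$. So $d$ is polynomial in $\log N$, and $(\log N)^j=o(k)$.
\end{proof}

\begin{cor}\label{pspace}
Fix $\tau\ge1$ and $\epsilon>0$. For either scheme, it is PSPACE-hard to decide whether two given vertices end in the same class. This holds for connected regular graphs of degree at most $N^\epsilon$. It holds both for a given initial bisection, and under the promise that a fraction $1-O(N^{-1/5})$ of all initial bisections give the same answer.
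\end{cor}
\begin{proof}
Use $v_0$ and $v_1$ from Theorem \ref{run}, with $\ell$ fixed. For the version with a given initial bisection, take a code for a state with $o_1\ne o_2$.
\end{proof}

\section{Steady states of the mass-conserving scheme}\label{steady}

Steady bisections exist by Proposition \ref{upper}, and one might hope to find one without following the scheme.

\begin{thm}\label{pls}
Fix a rational $\tau\ge1$ and $\epsilon>0$. The following problem is PLS-complete: given a graph and a rational $\delta>0$ in binary, find a $\delta$-steady bisection. It remains PLS-hard on connected regular graphs of degree at most $N^\epsilon$. On these graphs, finding a steady bisection is also PLS-hard.
\end{thm}

We must now control \emph{all} rest points of a network. We first remove the requirement of positive definiteness, for energies whose couplings are only polynomially larger than the fields that they must resolve.

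\subsection{Two-sided energies}

Let a set of $n$ Boolean nodes be split into sides $\Sigma$ and $Y$. A \emph{two-sided energy} $\cH$ is a polynomial of degree at most two in which each quadratic monomial has one variable from each side. Put $h_v:=\partial\cH/\partial x_v$. An \emph{equilibrium} is a Boolean state with $x_v=[h_v(x)>0]$ for all $v$.

\begin{lem}\label{convexify}
Let $\cH$ have rational coefficients. Suppose that there are rationals $\mu_v>0$ and an integer $P\geq 1$ such that
\begin{enumerate}
\item[(a)] $|h_v(x)|\ge\mu_v$ for every Boolean $x$ and every $v$, and
\item[(b)] the coefficient of $x_ux_v$ has modulus at most $P\min\{\mu_u,\mu_v\}$.
\end{enumerate}
Then, in time polynomial in $P$ and the size of the data, one can construct a network each of whose rest points yields an equilibrium of $\cH$.
\end{lem}
\begin{proof}
Put $J:=4P^2n^2$ and $M:=J+1$. Keep the nodes of $\Sigma$. Replace each $v\in Y$ by copies $x_{v,1},\dots,x_{v,M}$, with average $\bar x_v$. Define
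\[
\mathcal F:=\cH(x_\Sigma,\bar x)+\sum_{u\in\Sigma}\frac{\mu_u}4x_u^2+\sum_{v\in Y}\mu_v\Big(\frac J2\bar x_v^2+\frac1{4M}\sum_lx_{v,l}^2-\frac J{M^2}\sum_ll\,x_{v,l}\Big).
\]
By (b) and Young's inequality, the quadratic part of $\cH(x_\Sigma,\bar x)$ has modulus at most $\frac18\sum\mu_ux_u^2+\frac J2\sum\mu_v\bar x_v^2$. So $\mathcal F$ is strictly convex, and a positive multiple of $\nabla\mathcal F$ is the field $Ax+b$ of a network. We have
\[
\frac{\partial\mathcal F}{\partial x_u}=h_u(\bar x)+\frac{\mu_u}2x_u,\qquad
M\frac{\partial\mathcal F}{\partial x_{v,l}}=h_v(x_\Sigma)+\mu_v\Big(J\Big(\bar x_v-\frac lM\Big)+\frac{x_{v,l}}2\Big).
\]

Consider a rest point at which exactly $k$ copies of $v$ equal $1$. Suppose that $h_v\ge\mu_v$ and $k<M$. Then some copy with $l\le k+1$ equals $0$, and its field is positive because $J<M$. This is impossible. Suppose that $h_v\le-\mu_v$ and $k>0$. Then some copy with $l\ge k$ equals $1$, and its field is negative, which is also impossible.

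Hence $\bar x_v=[h_v>0]$ for all $v\in Y$. In particular $\bar x$ is Boolean. By (a), the field at $u\in\Sigma$ then has the sign of $h_u(\bar x)$.
\end{proof}

We verify (a) and (b) by the following bookkeeping.

\begin{lem}\label{ranks}
Let $\cH_0=\sum_{e\ge1}Q^e\cH_e$. Suppose that the $\cH_e$ are two-sided with integer coefficients, and that the moduli of all these coefficients sum to at most $Q/4$. Suppose that each node $v$ has an integer \emph{rank} $\rho(v)\ge1$, and occurs in $\cH_e$ only if $e\le\rho(v)+5$. Define the \emph{main field} at $v$ to be $\sum_{e\ge\rho(v)}Q^e\,\partial\cH_e/\partial x_v$.

Then $\cH:=\cH_0-\frac12\sum_vQ^{\rho(v)}x_v$ satisfies (a) and (b) with $P=Q^6$. At an equilibrium of $\cH$, a node equals $1$ if and only if its main field is positive.
\end{lem}
\begin{proof}
Take $\mu_v:=Q^{\rho(v)}/4$. The main field is an integer multiple of $4\mu_v$, and the terms with $e<\rho(v)$ contribute at most $\mu_v$ in modulus. So $h_v$ is within $\mu_v$ of the main field minus $2\mu_v$. This gives (a) and the last claim. The coefficient of $x_ux_v$ has modulus at most $Q^{\min\{\rho(u),\rho(v)\}+5}\cdot Q/4$, which gives (b).
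\end{proof}

\subsection{Encoding local search}

Fix an instance $(\val,\nxt)$ of \textsc{LocalOpt}. For $b\in\{0,1\}^n$ and $1\le j\le n$, call $c$ a \emph{$j$-certificate for $b$} if the $j$ leading digits of the $n$-digit binary number $\val(c)$ are $b_1,\dots,b_{j-1},1$.

Given $b$ and strings $c_1,\dots,c_n$, let $c^*:=c_j$ for the last $j$ with $b_j=1$, and let $c^*:=0$ if $b=0$. Put $c^+:=\nxt(c^*)$.

\begin{lem}\label{cert}
Suppose that the following hold for every $j$.
\begin{enumerate}
\item[(C1)] If $b_j=1$, then $c_j$ is a $j$-certificate for $b$.
\item[(C2)] If $c^+$ is a $j$-certificate for $b$, then $b_j=1$.
\end{enumerate}
Then $c^*$ solves the instance.
\end{lem}
\begin{proof}
Read $b$ as a binary number. By (C1), $\val(c^*)\ge b$. Suppose that $\val(c^+)>\val(c^*)$, and let $j$ be the first digit at which $\val(c^+)$ and $b$ differ. Then $b_j=0$ and $c^+$ is a $j$-certificate, contrary to (C2).
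\end{proof}

The circuit that computes $c^+$ must be lighter than the nodes that store the $c_j$, and yet (C2) asks it to influence them. Condition (b) of Lemma \ref{convexify} forbids doing this in one step. We therefore pass each certificate up a chain of registers of slowly increasing weight.

\paragraph{Constraints.}
For each $j$, take a circuit with fan-in two that tests whether $c$ is a $j$-certificate for $b$. Let $z$ list the bits of $c$ and the values of its gates. Let $\mathcal C_j$ be the following set of constraints on $(z,b_1,\dots,b_{j-1})$: each gate is evaluated correctly, the output is $1$, and, for each coordinate of $z$, a trivial constraint on that coordinate. Each constraint involves at most three variables.

Let $\mathcal A_j$ be the set of pairs $\pi$ consisting of a constraint and a satisfying assignment of its variables. Let $D_\pi(z)\in\{0,1,2,3\}$ be the number of those variables at which $(z,b)$ disagrees with $\pi$. This is an affine function of $(z,b)$. For each constraint, at most one $\pi$ has $D_\pi(z)=0$, and there is one exactly when the constraint holds.

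\paragraph{Registers.}
Chain $j$ has \emph{registers} at the levels $0,1,\dots,L_j$. Each register consists of nodes $z$ and a flag $t$ on side $Y$, and nodes $p_\pi$, for $\pi\in\mathcal A_j$, on side $\Sigma$. We let $b_j$ be the flag of the top register of chain $j$, and $c_j$ the $c$-part of its $z$.

\paragraph{Gates.}
The registers at level $0$ are the outputs of a circuit whose inputs are $b,c_1,\dots,c_n$. In chain $j$, this circuit sets $z$ to the values in the test circuit on the input $(b,c^+)$. It sets $t$ to the result of the test, and $p_\pi$ to $[D_\pi(z)=0]$.

We build the circuit from NOT, AND and COPY gates. By inserting copies, we arrange that each gate lies on the side opposite to its inputs, and that the outputs are distinct gates on the required sides. Give the gates distinct ranks in an interval $\{4,\dots,\rho_0\}$, decreasing along wires. A gate $v$ contributes the term $Q^{\rho(v)}x_v\theta_v$ to $\cH_0$, where $\theta_v$ is $1-x_u$, $x_u+x_{u'}-1$ or $x_u$, according to its type.

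\paragraph{The energy of a register.}
Put $L_j:=\rho_0+1+6(n-j)$. The nodes at level $l\ge1$ have rank $l$. We mark the nodes one level below and above by superscripts $-$ and $+$. The register at level $l\ge1$ of chain $j$ contributes
\begin{equation}\label{register}
\begin{split}
\sum_\pi p_\pi\Big(&-Q^{l+5}D_\pi(z)+2Q^{l+4}t+Q^{l+2}\big(t^--D_\pi(z^-)\big)\Big)\\
&-Q^{l+4}(2|\mathcal C_j|-1)\,t-Q^l\sum_\pi p^-_\pi D_\pi(z).
\end{split}
\end{equation}
Finally, choose an integer $Q$ of polynomial size that is at least four times the sum of the moduli of all coefficients of the $\cH_e$. In particular $Q\ge4$ and $Q>|\mathcal A_j|$. The hypotheses of Lemma \ref{ranks} hold.

\begin{prop}\label{equil}
Every equilibrium satisfies (C1) and (C2).
\end{prop}
\begin{proof}
The main field of a gate comes from its own term alone. Indeed, the gates that read it have lower rank, and the level-$1$ terms that contain it have exponent at most $3$. So the circuit is evaluated correctly.

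The main field of a node at level $l\ge1$ comes only from the terms \eqref{register} at levels $l$ and $l+1$ of its own chain. For a top register this holds because the gate terms, and the terms of later chains, have exponents less than $L_j$. Thus the main fields at $p_\pi$ and at $t$ are, respectively,
\begin{gather}
-Q^{l+5}D_\pi(z)+2Q^{l+4}t+Q^{l+2}\big(t^--D_\pi(z^-)\big)-Q^{l+1}D_\pi(z^+),\label{pfield}\\
Q^{l+4}\Big(2\sum_\pi p_\pi-2|\mathcal C_j|+1\Big)+Q^{l+3}\sum_\pi p^+_\pi.\label{tfield}
\end{gather}
The main field on $z$ is the gradient in $z$ of
\begin{equation}\label{zfield}
-\sum_\pi\big(Q^{l+5}p_\pi+Q^lp^-_\pi+Q^{l+3}p^+_\pi\big)D_\pi(z).
\end{equation}
At the top level, the terms marked $+$ are absent. We deduce three facts for $l\ge1$.
\begin{enumerate}
\item[(1)] By \eqref{pfield}, $p_\pi=1$ implies $D_\pi(z)=0$. Hence $\sum_\pi p_\pi\le|\mathcal C_j|$.
\item[(2)] By \eqref{tfield}, $t=1$ if and only if $\sum_\pi p_\pi=|\mathcal C_j|$. In that case all the constraints hold, and $p_\pi=[D_\pi(z)=0]$.
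\item[(3)] By \eqref{pfield}, if $t=0$ and $p_\pi=1$, then $t^-=1$ and $D_\pi(z^-)=0$.
\end{enumerate}
The conclusions of (2) also hold at level $0$ when $t=1$, by construction. Applying (2) to the top register gives (C1).

Suppose that (C2) fails for $j$. Then the flag of chain $j$ is $1$ at level $0$ and $0$ at the top. Let $l-1$ be the highest level whose flag is $1$, and consider level $l$. There $t^-=1$ and $t=0$. If $l<L_j$ then also $t^+=0$, so all the $p^+_\pi$ vanish by (3).

By (2) at level $l-1$ and (3) at level $l$, every $\pi$ with non-zero weight in \eqref{zfield} satisfies $D_\pi(z^-)=0$. Every coordinate of $z$ occurs in some $\pi$ with $p_\pi^-=1$. So the main field at each coordinate of $z$ is positive where $z^-$ is $1$, and negative where $z^-$ is $0$. Hence $z=z^-$, and $z$ satisfies all the constraints.

For each of the $|\mathcal C_j|$ pairs $\pi$ with $D_\pi(z)=0$, the field \eqref{pfield} is now at least $Q^{l+2}-3Q^{l+1}>0$. So these $p_\pi$ all equal $1$. Then (2) gives $t=1$, a contradiction.
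\end{proof}

\begin{proof}[Proof of Theorem \ref{pls}]
By Lemmas \ref{convexify}--\ref{cert} and Proposition \ref{equil}, we can turn an instance of \textsc{LocalOpt}, in polynomial time, into a network each of whose rest points yields a solution. Apply Theorem \ref{realise} with $\alpha=2$ and a fixed $\ell\ge\max\{2,2/\epsilon\}$, and take $\delta:=8^{-\lceil\tau\rceil N}\le e^{-2\tau N}$. By (iv), every $\delta$-steady bisection, and so every steady one, encodes a rest point. This proves hardness.

For membership, use the Taylor series to compute a rational symmetric matrix $\tilde K$ with $\|\tilde K-e^{-\tau\Delta}\|\le\delta/N$. This takes polynomial time. If $S$ is not $\delta$-steady, then by \eqref{lyap} some swap of two vertices increases $J(S)$ by more than $2\delta$. The same swap increases $\ip{\chi_S,\tilde K\chi_S}$ by more than $\delta$. So every swap-local maximum of this rational objective is $\delta$-steady.
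\end{proof}

\begin{nb}
The mass constraint is essential to Theorem \ref{pls}, since the empty set is always a steady state of the ordinary scheme. So is the restriction to bisections. The constant function $1/2$ is one of its own mass-conserving updates, but it does not define a clustering.
\end{nb}

\section{Conclusion}

We have shown that the termination theorems for the graph MBO scheme cannot be strengthened to a polynomial bound on the number of steps. Removing edge weights, requiring regularity or polylogarithmic degree, and starting from a random bisection do not help. The output of the scheme is PSPACE-hard to predict. With mass conservation, even finding some steady bisection is as hard as any problem in PLS.

These are worst-case statements about the graph, and the label differences that drive our examples are extremely small. That is unavoidable: by Proposition \ref{upper}, the scheme reaches a $\delta$-steady state within $O(N/\delta)$ steps. A general guarantee of fast convergence must therefore use a stopping tolerance, a bound on $\tau\|\Delta\|$, or further structure of the graph.

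We do not know whether the lower bounds hold on graphs of bounded degree with large $\tau$, or on geometric graphs in a fixed dimension. The corresponding questions for mass-conserving Allen--Cahn flow are also left open.

\end{document}
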